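# Torsional Anomalies, Hall Viscosity, and Bulk-boundary Correspondence in All Odd Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a massive Dirac fermion coupled to gauge fields, curvature and torsion in any odd dimension. Hughes, Leigh and Parrikar found that in 2+1 dimensions the Hall viscosities of its two phases differ by $m^2/2\pi$, and that this jump appears as a torsional anomaly on the edge. We show that it is the first torsional term of a single anomaly polynomial, $\hat A(R^-)\,\mathrm{ch}(F)\cos(m\sqrt N/2\pi)$. Here $N$ is the Nieh-Yan form and $R^-$ is the curvature of a connection with skew torsion. When $N=0$, the Chern-Simons action of this polynomial is the complete parity-odd jump at large mass, to all orders in torsion. For general $N$ it gives the highest power of the mass at every order in torsion, and the exact long-wavelength limit. Its derivatives give the corresponding gauge, Lorentz and diffeomorphism anomalies of the edge. Finally, we solve a class of dislocation backgrounds exactly at finite mass. The momentum of a domain wall of arbitrary profile is then determined by an Atiyah-Singer index evaluated at imaginary momentum.

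## 1 Introduction

The responses of a topological insulator to gauge fields and curvature are organized by one differential form. In every odd dimension, the effective action of a Dirac fermion jumps by the Chern-Simons term of $\hat A(R)\,\mathrm{ch}(F)$ when its mass changes sign. The same form gives the anomalies of the chiral fermions on the interface [1–3]. The quantized Hall conductance and its edge current are the simplest instance.

The response to dislocations, which a continuum theory describes by torsion, has been understood only in part. Hughes, Leigh and Fradkin found a torsional Hall viscosity in the 2+1-dimensional Chern insulator [4]. Hughes, Leigh and Parrikar then showed that its jump between phases is $m^2/2\pi$, matched the jump to a 1+1-dimensional anomaly, and assembled the effective action into chiral gravity, checking the parity-odd part to linear order in torsion [5]. They also observed that no level crosses zero energy when a dislocation pumps momentum, and left open whether an index theorem governs this process.

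The same authors later formulated the problem in terms of a mass-dependent anomaly polynomial, evaluated it for bulk dimensions three and five, and discussed the divergences in higher dimensions [6]. Huang, Han and Stone computed the most divergent torsional terms of the cutoff chiral anomaly for a flat spin connection in any even dimension, and conjectured an extension to the full Nieh-Yan form [7]. Recent work includes magnetic fields, band curvature and temperature in 2+1 dimensions [8]. It has also been emphasized that the torsional viscosity belongs to the canonical stress tensor rather than the symmetric one [9], and that Nieh-Yan terms can be shifted by counterterms [10]. We therefore consider only differences between phases, which counterterms do not affect.

On the mathematical side, Bismut proved a local index theorem for closed skew torsion [11], and the dependence of eta invariants on a closed three-form was studied in [12]. Getzler and Kahle proved a local index theorem in which higher forms are rescaled with the heat time [13]. For a three-form $H$ it produces an exponential of $dH$. Our heat kernel input combines the ideas of [11] and [13].

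In this article we determine the mass-dependent anomaly polynomial in all dimensions:

$$
\mathcal P(R^-,F,N)=\hat A(R^-)\,\mathrm{ch}(F)\,\cos\frac{m\sqrt N}{2\pi}. \tag{1}
$$

The cosine is a power series in the four-form $N$. Its linear term gives the leading torsional responses of [5, 6], and its higher terms first appear in 6+1 dimensions. We prove which parts of the effective action and of the edge anomalies are given by (1), and we characterize what is left over. We also find the index theorem asked for in [5]. To our knowledge, the three main formulas (17), (23) and (31) are new.

Section 2 explains informally why a cosine appears, and Section 3 sets up the Dirac operator. The bulk action is derived in Section 4 and the edge anomalies in Section 5. Section 6 treats dislocation backgrounds exactly, by a method independent of the local heat kernel analysis. That analysis is given in the Appendix.

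## 2 Informal Preliminaries

This section is motivation only, and no later argument depends on it.

An electron that circles a dislocation is translated by the Burgers vector. A density $f$ of dislocations therefore acts like a magnetic field whose charge is the momentum $p$ along the Burgers vector. For a mode of fixed $p$, the usual anomaly polynomial is multiplied by $e^{pf/2\pi}$.

It remains to decide how the momenta are weighted. The bulk gap does not cut them off sharply. A chiral mode of momentum $p$ enters the vacuum charge through the angle $\arctan(m/p)$, whose derivative is a Lorentzian with poles at $p=\pm im$. Averaging $e^{pf/2\pi}$ over these two imaginary charges gives $\cos(mf/2\pi)$. In such a geometry $N=f\wedge f$, which suggests (1).

## 3 Fermions Coupled to Torsion

### 3.1 Conventions

We work in Euclidean signature on closed spin manifolds, with smooth background fields. The matrices $\gamma^a$ are Hermitian and obey $\{\gamma^a,\gamma^b\}=2\delta^{ab}$. In dimension $2n$ we set $\Gamma=(-i)^n\gamma^1\cdots\gamma^{2n}$, and in dimension $2n+1$ we take $\gamma^{2n+1}=\Gamma$. Thus

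$$
\mathrm{tr}\,\gamma^1\cdots\gamma^{2n}\Gamma=(2i)^n. \tag{2}
$$

For a $p$-form $\alpha$ we write $c(\alpha)=\frac1{p!}\alpha_{a_1\dots a_p}\gamma^{a_1\dots a_p}$. For an element $X$ of the Clifford algebra, $[X]_p$ is the $p$-form corresponding to its part of degree $p$.

The fermion takes values in a Hermitian bundle $V$, with anti-Hermitian connection $A$ and curvature $F$. We use

$$
\hat a(X)={\det}^{1/2}\frac{X/2}{\sinh (X/2)},\qquad \hat A(R)=\hat a\Big(\frac{iR}{2\pi}\Big),\qquad \mathrm{ch}(F)=\mathrm{tr}_V\,e^{iF/2\pi}.
$$

The co-frame $e^a$ and the metric-compatible connection $\omega$ are independent, and

$$
T^a=de^a+\omega^a{}_b\wedge e^b,\qquad H=e^a\wedge T_a,\qquad N=dH .
$$

A circle marks Levi-Civita quantities, and $\mathring{\mathcal R}$ is the scalar curvature. The minimally coupled Dirac operator is [5]

$$
\mathcal D=\gamma^a\mathring\nabla_a-\tfrac14c(H). \tag{3}
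$$

It equals $\gamma^a\nabla_a$ when the trace of the torsion vanishes. We write $D=D_H=-i\mathcal D$ for its self-adjoint version. A torsional charge $q_T$ is restored in the bulk formulas by $H\to q_TH$.

### 3.2 The square of the Dirac operator

Define $\omega^\pm_{a;bc}=\mathring\omega_{a;bc}\mp\frac12H_{abc}$, with curvatures $R^\pm_{ab}=\frac12R^\pm_{ab;ij}e^i\wedge e^j$. We square (3), using

$$
\{\gamma^a,c(H)\}=H_{abc}\gamma^{bc},\qquad c(H)^2=\tfrac14H_{abc}H_{ade}\gamma^{bcde}-\tfrac16H_{abc}H_{abc}.
$$

This gives the first of two identities due to Bismut [11]:

$$
\mathcal D^2=\nabla^+_a\nabla^+_a-\tfrac14\mathring{\mathcal R}+\tfrac1{48}H_{abc}H_{abc}+c(F)-\tfrac14c(N), \tag{4}
$$

$$
R^+_{ab;ij}=R^-_{ij;ab}-\tfrac12N_{abij}. \tag{5}
$$

In the second identity the terms quadratic in $H$ agree, and the derivative terms add up to $dH$.

We also need the relation between $\nabla^+$ and the original connection. With $C=\omega-\mathring\omega$ we have $T_{a;bc}=C_{b;ac}-C_{c;ab}$. It follows that $C_{a;bc}+\frac12H_{abc}=T_{a;bc}$, and so on spinors

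$$
\nabla_a=\nabla_a^++\tfrac12c(T_a). \tag{6}
$$

### 3.3 Heat coefficients

Let $\xi$ be a vector field, which we identify with a one-form. Let $\mathcal L$ be the operator (4) with $\nabla^+_a$ replaced by $\nabla_a^++s\xi_a$, and with the last term multiplied by a parameter $z$. Thus $\mathcal L=\mathcal D^2$ at $s=0$, $z=1$. In dimension $d$,

$$
e^{t\mathcal L}(x,x)\sim(4\pi t)^{-d/2}\sum_{j\geq0}t^ja_j,\qquad a_j=\sum_{r,l}z^rs^l\,a_j^{r,l}.
$$

The coefficients are even elements of the Clifford algebra. The Appendix proves two facts about them.

**(A)** Each term of $a_j^{r,l}$ contains at least $r$ factors of $N$. Here and below, a covariant derivative of $N$ counts as a factor of $N$. Moreover $a_j^{r,l}=0$ for $r>j$, and $a_j^{j,0}=(-c(N)/4)^j/j!$.

**(B)** The Clifford degree of $a_j^{r,l}$ is at most $2(j+r-l)$. The parts of this maximal degree are generated by

$$
\sum_{j,r,l}t^jz^rs^l\,[a_j^{r,l}]_{2(j+r-l)}=\hat a\big(t\mathsf R+2ts\,d\xi\big)\exp\Big(tF-\frac{tz}4N\Big). \tag{7}
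$$

Here $\mathsf R_{ij}=\frac12R^+_{ab;ij}e^a\wedge e^b$, and $d\xi$ is regarded as an antisymmetric matrix of functions. By (5), $\mathsf R$ differs from $R^-$ by a term linear in $N$.

## 4 The Effective Action

In this section $M$ has dimension $d=2n+1\geq3$.

### 4.1 The phase of the determinant

The partition function is $\det(\mathcal D+m)$. Up to a term independent of $m$, its phase is $-\sum_\lambda\arctan(m/\lambda)$, where $\lambda$ runs over the eigenvalues of $D$. We regulate this sum by setting

$$
\Theta(m)=\frac\pi2\,\mathrm{sgn}(m)\dim\ker D+\mathrm{f.p.}\int_0^\infty dt\,\kappa(t)\int_0^m d\mu\,e^{-t\mu^2},\qquad \kappa(t)=\mathrm{Tr}\,De^{-tD^2}. \tag{8}
$$

The symbol f.p. denotes the constant term in the expansion of $\int_\epsilon^\infty$ as $\epsilon\to0$. The parity-odd action is $i\Theta$.

Since $d$ is odd, we have expansions over integers $k$,

$$
\kappa(t)\sim\sum_{k\le n}b_k\,t^{-k-1/2},\qquad \mathrm{Tr}\,\delta D\,e^{-tD^2}\sim\sum_{k\le n}v_k\,t^{-k-1/2},
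$$

for any variation $\delta D$ of order zero. Cyclicity of the trace gives $\delta\kappa=(1+2t\partial_t)\mathrm{Tr}\,\delta D\,e^{-tD^2}$, and hence

$$
\delta b_k=-2k\,v_k. \tag{9}
$$

For $H=0$, Bismut and Freed proved that $\kappa(t)=O(t^{1/2})$ [14]. Thus $b_k=0$ for all $k\geq0$ at $H=0$. By (9), $b_0=0$ for every $H$.

For $m>0$, write $\int_0^m=\int_0^\infty-\int_m^\infty$ in (8). The first piece, together with the zero modes, gives $\pi\bar\eta(D)$, where $\bar\eta=\frac12(\eta+\dim\ker)$. In the second piece we insert the expansion of $\kappa$ and use

$$
\mathrm{f.p.}\int_0^\infty dt\,t^{-k-1/2}e^{-t\mu^2}=\sqrt\pi\,c_k\,|\mu|^{2k-1},\qquad c_k=\frac{\Gamma(\frac12-k)}{\sqrt\pi}=\frac{(-4)^kk!}{(2k)!}\quad(k\ge0). \tag{10}
$$

The part of $\kappa$ that is $O(t^{1/2})$ contributes $O(m^{-2})$. Since $\Theta$ is odd in $m$, we obtain

$$
\Theta(m)=\pi\,\mathrm{sgn}(m)\,J(m)+O(m^{-2}),\qquad J(m)=\sum_{k\geq0}J_k\,m^{2k}, \tag{11}
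$$

with $J_0=\bar\eta(D)$ and $J_k=c_kb_k/(2k\sqrt\pi)$ for $k\geq1$. The error is uniform along the family $uH$, $0\le u\le1$.

The divergences discarded in (8) are polynomials in $m$, and are the same in both phases. The same is true of the contribution of a heavy Pauli-Villars field of mass $m+\Lambda$. Let $S^\pm$ be the large-mass actions for $\pm m>0$, regarded as polynomials in $m$. Their difference is then independent of the regulator:

$$
S^-_{\rm odd}-S^+_{\rm odd}=-2\pi i\,J(m). \tag{12}
$$

Only $J$ modulo integers matters.

The standard variation formula for the eta invariant is $\delta\bar\eta=-v_0/\sqrt\pi$, modulo integer jumps [15]. Together with (9), it gives $\delta J_k=-c_kv_k/\sqrt\pi$ for all $k\geq0$.

Now vary $H$, so that $\delta D=\frac i4c(\delta H)$. The product $c(\delta H)a_j$ is odd, so only its part of degree $d$ has a nonzero trace. That part arises only from complementary monomials. Using (2), we find

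$$
\delta J_k=-\frac{c_k}4\Big(\frac i{2\pi}\Big)^{n+1}\int_M\delta H\wedge\mathrm{tr}_V[a_{n-k}]_{2n-2}. \tag{13}
$$

### 4.2 Terms that grow with the mass

Let $k\geq1$. By (B), the coefficient $a_{n-k}^{r,0}$ contributes to (13) only if $r\geq k-1$. For $r=k-1$ the required degree is the maximal one, so it is given by (7). The terms with $r\geq k$ contain at least $k$ factors of $N$, and so does the error made in replacing $\mathsf R$ by $R^-$. Collecting constants,

$$
\delta J_k=k\,\frac{(-1)^k}{(2k)!\,(2\pi)^{2k}}\int_M\delta H\wedge N^{k-1}\hat A(R^-)\,\mathrm{ch}(F)+\int_M\delta H\wedge O(N^k). \tag{14}
$$

We integrate (14) along $uH$, starting from $J_k=0$ at $u=0$. Let $\tau(H)$ be the Chern-Simons transgression of $\hat A$ along the straight path from $\mathring\omega$ to $\omega^-$. It is a local polynomial with

$$
d\tau(H)=\hat A(R^-)-\hat A(\mathring R),\qquad\tau(0)=0.
$$

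The $\hat A$-form at parameter $u$ differs from its final value by $d[\tau(uH)-\tau(H)]$. After integration by parts, this difference contributes terms with $k$ factors of $N$ and at least one further $H$. What remains is $k\int_0^1u^{k-1}du=1$. Therefore

$$
J_k=\frac{(-1)^k}{(2k)!\,(2\pi)^{2k}}\int_MH\wedge N^{k-1}\hat A(R^-)\,\mathrm{ch}(F)+\mathcal E_k. \tag{15}
$$

Every term of $\mathcal E_k$ contains at least $k$ factors of $N$ and has degree at least $k+1$ in $H$.

By (A) we also have $r\le n-k$. Combined with $r\geq k-1$, this shows that $J_k=0$ for

$$
k>k_*=\lfloor(d+1)/4\rfloor .
$$

At $k=k_*$, a term with $r\geq k$ is possible only if $n=2k$ and $r=k$. It is then proportional to $[c(N)^k]_{4k-2}$. This vanishes, because reversing the order of the gamma matrices fixes $c(N)^k$ and changes the sign of anything of degree $4k-2$. Also, at $k=k_*$ the factor $\hat A\,\mathrm{ch}$ is needed only in degree zero or two, so the Riemann curvature does not enter. Hence $\mathcal E_{k_*}=0$.

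### 4.3 The mass-independent term

Integrating (13) for $k=0$ shows that $\bar\eta(D_H)-\bar\eta(D_0)$ is, modulo integers, a local polynomial functional vanishing at $H=0$. We write this functional as

$$
\int_M\tau(H)\,\mathrm{ch}(F)+\mathcal E_0(H).
$$

We claim that $\mathcal E_0$ can be written with a factor of $N$ in every term.

Interpolating $H$ to zero on a cylinder would create a Nieh-Yan form even when $H$ is closed. We therefore vary the metric instead. Give $[0,1]\times M$ the metric $dx^2+\rho(x)^2g$, where $\rho=2$ near $x=0$ and $\rho=1$ near $x=1$. Pull back $H$ and $A$ from $M$. The operators at the two ends are $\frac12D_{H/4}$ and $D_H$.

The Atiyah-Patodi-Singer theorem [15] applies to any Dirac-type operator of product form near the boundary. It states that $\bar\eta(D_H)-\bar\eta(D_{H/4})$ equals, modulo integers, the integral over the cylinder of the $t^0$ coefficient of the local heat supertrace. The orientation is $dx\wedge\mathrm{vol}_M$, as one checks by applying $\delta\bar\eta=-v_0/\sqrt\pi$ to a variation of $A$.

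By (A), (B) and (5), that coefficient is $\hat A(R^-)\,\mathrm{ch}(F)$ plus terms containing $N$. By Stokes' theorem, the integral of the first part depends only on the connections at the ends. It equals $\int_M[\tau(H)-\tau(H/4)]\,\mathrm{ch}(F)$.

On the cylinder, $N$ is pulled back from $M$. After the $x$ integration, the other terms therefore give a local polynomial functional $G(H)$ on $M$ with a factor of $N$ in every term. Thus

$$
\mathcal E_0(H)-\mathcal E_0(H/4)=G(H). \tag{16}
$$

There is no integer ambiguity here, since both sides are continuous along $uH$ and vanish at $u=0$. The part of $\mathcal E_0$ of degree $r\geq1$ in $H$ is then $(1-4^{-r})^{-1}$ times the part of $G$ of the same degree. This proves the claim.

### 4.4 The torsional Chern-Simons action

The coefficients in (15) are those of a cosine. Summing over $k$, we have proved the following.

**Bulk action.** *For any closed spin manifold of odd dimension $d\ge3$, any gauge field and any torsion,*

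$$
\boxed{J(m)=\bar\eta(D_0)+\int_M\Big[\tau(H)+H\wedge\frac{\cos\frac{m\sqrt N}{2\pi}-1}{N}\,\hat A(R^-)\Big]\mathrm{ch}(F)+\sum_{k=0}^{k_*-1}m^{2k}\mathcal E_k} \tag{17}
$$

*modulo integers. Each $\mathcal E_k$ is a local polynomial functional. Its terms contain at least $\max(k,1)$ factors of $N$ and have degree at least $k+1$ in $H$.*

The first two terms of (17) are the Chern-Simons action of (1). Indeed, $\bar\eta(D_0)$ is the Chern-Simons action of $\hat A(\mathring R)\,\mathrm{ch}(F)$, and the exterior derivative of the integrand supplies the rest of $\mathcal P$.

At order $r$ in torsion, the highest power of the mass is at most $m^{2r}$, and its coefficient is given by $\mathcal P$. There are also three situations in which the terms $\mathcal E_k$ drop out.

*Vanishing Nieh-Yan form.* If $N=0$, every $\mathcal E_k$ vanishes. In any odd dimension, and to all orders in torsion,

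$$
J(m)=\bar\eta(D_0)+\int_M\Big[\tau(H)-\frac{m^2}{8\pi^2}H\wedge\hat A(\mathring R)\Big]\mathrm{ch}(F). \tag{18}
$$

*The top power of the mass.* For arbitrary torsion, $J$ has degree at most $2k_*$, although dimensional analysis alone would allow degree $d-1$. The top coefficient is exact. For $V$ of rank one, the top terms in $d=3,7,11$ are

$$
-\frac{m^2}{8\pi^2}\int H,\qquad\frac{m^4}{384\pi^4}\int H\wedge N,\qquad-\frac{m^6}{46080\pi^6}\int H\wedge N^2 .
$$

In $d=5,9,13$ the same integrands are multiplied by $iF/2\pi$.

*Long wavelengths.* Replace $g$ by $\rho^2g$, holding the mass $m>0$ and the forms $A$ and $H$ fixed. Rescaling $t$ in (8) shows that this is equivalent to $H\to\rho^{-2}H$ and $m\to\rho m$ at fixed $g$. A term $m^{2k}$ of degree greater than $k$ in $H$ is then $O(\rho^{-2})$, and so is the error in (11). Hence

$$
\lim_{\rho\to\infty}e^{2i\Theta}=\exp2\pi i\Big[\bar\eta(D_0)+\int_MH\wedge\frac{\cos\frac{m\sqrt N}{2\pi}-1}N\,\hat A(\mathring R)\,\mathrm{ch}(F)\Big].
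$$

The remainders do not vanish in general. For example, take flat space with $d=7$ and a trivial line bundle. The term $-\frac1{24}\nabla^2c(N)$ in $a_2$ gives

$$
\mathcal E_1=-\frac1{1536\pi^4}\int H\wedge\nabla^2N+O(H^3).
$$

### 4.5 Chiral gravity

In $d=3$ the four-form $N$ vanishes identically, so (18) always applies. Take a fermion of unit charge. Equations (12) and (18) give

$$
\sigma_H=-\frac1{2\pi},\qquad \kappa_H=-\frac1{48\pi},\qquad \zeta_H=\frac{m^2}{2\pi},
$$

which are the Hall conductance, gravitational Chern-Simons coefficient and Hall viscosity of [5].

Write $H=\chi\,\mathrm{vol}$ and $CS[\omega]=\mathrm{tr}(\omega\,d\omega+\frac23\omega^3)$. For any function $\lambda$, put $\omega_\lambda^{ab}=\mathring\omega^{ab}+\lambda\epsilon^{abc}e^c$. Up to an exact form,

$$
CS[\omega_\lambda]-CS[\mathring\omega]=(4\lambda^3-2\lambda\mathring{\mathcal R})\,\mathrm{vol}.
$$

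The form $192\pi^2\tau(H)$ is this expression at $\lambda=\chi/2$. The parity-even actions follow from $a_0$ and $a_1$ as in [5]:

$$
S^\pm_{\rm even}=\pm\int\Big[\frac{m^3}{6\pi}+\frac m{48\pi}\Big(\mathring{\mathcal R}-\frac32\chi^2\Big)\Big]\mathrm{vol}.
$$

Adding the even and odd parts gives

$$
S^--S^+=-2\pi i\,\bar\eta(D_0)-\frac i{96\pi}\int_M\big(CS[\omega_\lambda]-CS[\mathring\omega]\big),\qquad\lambda=\frac\chi2+2im. \tag{19}
$$

This confirms the chiral gravity action of [5] to all orders in torsion.

## 5 Anomaly Inflow

Consider a wall in $\mathbb R\times\Sigma$, where $\dim\Sigma=2n$ and all background fields are pulled back from $\Sigma$. The bulk operator is $\Gamma\partial_x+\mathcal D$, where $\mathcal D$ now acts on $\Sigma$. The mass is $m>0$ on one side and $-m$ on the other.

A gauge transformation $\alpha$, a Lorentz rotation given by a two-form $\theta$, and a covariant diffeomorphism $\xi$ act on the fermion through

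$$
\mathcal O=\alpha+\tfrac12c(\theta)+\xi^a\nabla_a+\tfrac12\,\mathrm{div}\,\xi .
$$

The last term makes the diffeomorphism unitary. The associated current normal to the wall is $\bar\psi\Gamma\mathcal O\psi$.

In a region of constant mass, the propagator at coincident $x$ is

$$
\int\frac{dk}{2\pi}\,(ik\Gamma+\mathcal D+m)^{-1}=\frac{m-\mathcal D}{2\sqrt{m^2-\mathcal D^2}} .
$$

The term odd in $\mathcal D$ drops out of the flux, since it reverses chirality. As in [3, 5], the covariant anomaly is the difference of the fluxes on the two sides:

$$
\mathcal A=\mathrm{f.p.}\,\frac m{\sqrt\pi}\int_0^\infty\frac{dt}{\sqrt t}\,e^{-tm^2}\,\mathrm{Tr}\,\Gamma\mathcal O\,e^{t\mathcal D^2}. \tag{20}
$$

By (10), this integral replaces $t^{-k}$ by $c_km^{2k}$ for $k\ge0$. Positive powers of $t$ give $O(m^{-2})$.

Using (6), we split the generator as

$$
\mathcal O=\alpha+\tfrac12c(\beta)+\tfrac12\partial_s\mathcal L\big|_{s=0},\qquad\beta=\theta+\xi_aT^a .
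$$

Since $\Gamma$ commutes with $\mathcal L$, the last piece contributes $\frac1{2t}\partial_s\mathrm{Tr}\,\Gamma e^{t\mathcal L}$ at $s=0$. This use of a modified connection follows the treatment of gravitational anomalies in [2].

The coefficients of $t^{-k}$ in the three traces involve, respectively,

$$
[a^{r,0}_{n-k}]_{2n},\qquad[a^{r,0}_{n-k}]_{2n-2},\qquad[a^{r,1}_{n-k+1}]_{2n}.
$$

By (B), they vanish unless $r\geq k$, $r\geq k-1$ and $r\geq k$, respectively. In each case equality corresponds to the maximal degree, which is given by (7).

The factor $(2i)^n(4\pi t)^{-n}$ multiplies each two-form by $i/2\pi t$. We thus obtain

$$
\begin{aligned}
\mathrm{Tr}\,\Gamma\alpha\,e^{t\mathcal D^2}&\simeq\int_\Sigma\hat A(R^-)\,\mathrm{tr}_V\big(\alpha\,e^{iF/2\pi}\big)\,e^{N/16\pi^2t},\\
\tfrac12\mathrm{Tr}\,\Gamma c(\beta)\,e^{t\mathcal D^2}&\simeq\frac i{4\pi t}\int_\Sigma\beta\wedge\hat A(R^-)\,\mathrm{ch}(F)\,e^{N/16\pi^2t},\\
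\tfrac1{2t}\partial_s\mathrm{Tr}\,\Gamma e^{t\mathcal L}&\simeq-2\pi i\,\partial_s\int_\Sigma\hat A(R^-+s\,d\xi)\,\mathrm{ch}(F)\,e^{N/16\pi^2t}.
\end{aligned} \tag{21}
$$

Here $\simeq$ omits positive powers of $t$. In the coefficient of $t^{-k}$, it also omits terms with more than $k$ factors drawn from $N$ and $\beta$.

Each line of (21) is $-2\pi i$ times a derivative of $\hat A\,\mathrm{ch}\,e^{N/16\pi^2t}$. The integral (20) turns the exponential into

$$
\sum_{k\geq0}\frac{c_k\,m^{2k}}{k!}\Big(\frac N{16\pi^2}\Big)^k=\cos\frac{m\sqrt N}{2\pi}. \tag{22}
$$

**Edge anomalies.** *In every even dimension,*

$$
\boxed{\mathcal A=-2\pi i\,\frac{d}{ds}\bigg|_{s=0}\int_\Sigma\mathcal P\Big(R^-+s\,d\xi,\;F+s\alpha,\;N-2s(\theta+\xi_aT^a)\Big)+\cdots} \tag{23}
$$

*The omitted terms are $O(m^{-2})$, or are of order $m^{2k}$ with more than $k$ factors drawn from $N$ and $\beta$.*

In particular, the torsional diffeomorphism anomaly is

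$$
\mathcal A_T=4\pi i\int_\Sigma\xi_aT^a\wedge\frac{\partial\mathcal P}{\partial N}. \tag{24}
$$

In two dimensions, the only omitted term that survives at large mass is $-\frac i{48\pi}\int\mathring{\mathcal R}\beta$. It comes from the scalar part of $a_1$. Including it, we find for $\alpha=\theta=0$

$$
\mathcal A=-i\int_\Sigma\xi_a\Big[\zeta_HT^a+\kappa_H\big(e^a\wedge d\mathring{\mathcal R}-\mathring{\mathcal R}\,T^a\big)\Big],
$$

which is the anomaly of [5]. In six dimensions, (24) contains the new term $\frac{im^4}{48\pi^3}\int\xi_aT^a\wedge N$.

## 6 Spectral Flow and an Index Theorem

### 6.1 Dislocation backgrounds

Let $Y$ be a principal circle bundle over a closed spin manifold $B$ of even dimension, which may be a point. Choose a connection form $\vartheta$ with $\oint\vartheta=1$, and set $e^y=L\vartheta$. The rest of the co-frame, the spin structure and the connection $\omega$ are pulled back from $B$, where $\omega$ is the Levi-Civita connection.

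The only torsion is then $T^y=f=L\,d\vartheta$. It describes screw dislocations with Burgers vector along the fibre, and

$$
H=e^y\wedge f,\qquad N=f\wedge f .
$$

We take the gauge field to be the pullback of one on $B$, plus $2\pi i\varphi\,\vartheta$ with $0<\varphi<1$. No field is assumed to be weak.

The momentum $-i\nabla_y$ takes the values $p\in\frac{2\pi}L(\mathbb Z+\varphi)$. The trace of the torsion vanishes, so at fixed $p$ we have

$$
D_Y=D_{B,p}+p\,\Gamma .
$$

Here $D_{B,p}$ is an ordinary Dirac operator on $B$ with gauge curvature $F-ipf$. Such reductions are familiar from eta invariants of circle bundles and thermal determinants [16], and from torsional Landau levels [6, 7].

The two terms of $D_Y$ anticommute. Hence the nonzero modes of $D_{B,p}$ give pairs of opposite eigenvalues. Its zero modes give eigenvalues $\pm p$, with net multiplicity given by the Atiyah-Singer index

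$$
I(p)=\int_B\hat A(R_B)\,\mathrm{ch}(F)\,e^{pf/2\pi}. \tag{25}
$$

This is a real polynomial in $p$. In particular,

$$
\kappa(t)=\sum_pI(p)\,p\,e^{-tp^2}. \tag{26}
$$

We need one summation formula. For a real polynomial $W$,

$$
\mathrm{f.p.}\sum_p\frac{p\,W(p)}{p^2+\mu^2}\,e^{-\epsilon p^2}=\frac L2\,\mathrm{Re}\Big[W(i\mu)\cot\Big(\pi\varphi-\frac{i\mu L}2\Big)\Big]. \tag{27}
$$

To prove it, write the rational function as $\frac12\sum_\pm W(\pm i\mu)/(p\mp i\mu)$ plus a polynomial. By Poisson summation, the polynomial gives only half-odd powers of $\epsilon$ and exponentially small terms, so its finite part is zero. The pole terms converge to the partial fraction expansion of the cotangent. The same argument shows that an extra factor $e^{-\epsilon\mu^2}$ does not change the result.

Equations (8), (26) and (27) give the phase of the determinant on $Y$ at any mass:

$$
\partial_m\Theta=\frac L2\,\mathrm{Re}\Big[I(im)\cot\Big(\pi\varphi-\frac{imL}2\Big)\Big]. \tag{28}
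$$

For $mL\gg1$ the cotangent is $i+O(e^{-mL})$. Comparing with (11), we find

$$
J(m)-J(0)=\int_YH\wedge\frac{\cos\frac{m\sqrt N}{2\pi}-1}N\,\hat A(R_B)\,\mathrm{ch}(F).
$$

This reproduces every coefficient of the cosine in (17) independently. With the curvature of $\omega$ in the $\hat A$-form, it holds with no remainder. All inverse powers of $m$ in (11) vanish as well.

### 6.2 The momentum of a domain wall

Now let space be $\mathbb R\times Y$. Let $m(x)$ be any smooth profile that takes constant values $m_\pm$ for large $\pm x$. The Hamiltonian is

$$
\mathcal H=\begin{pmatrix}D_Y&q^\dagger\\ q&-D_Y\end{pmatrix},\qquad q=\partial_x+m(x).
$$

For each eigenvalue $\lambda$ of $D_Y$, this is the one-dimensional problem of fermion fractionization [17]. We use the trace formula of [18]: for $u>0$,

$$
\mathrm{Tr}\Big[\frac1{q^\dagger q+u}-\frac1{qq^\dagger+u}\Big]=\frac1{2u}\Big[\frac{m_+}{\sqrt{m_+^2+u}}-\frac{m_-}{\sqrt{m_-^2+u}}\Big]. \tag{29}
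$$

The vacuum charge of the mode is

$$
Q(\lambda)=-\frac12\int dx\,\mathrm{tr}\,\mathrm{sgn}\,\mathcal H(x,x),\qquad \mathrm{sgn}\,\mathcal H=\frac1\pi\int_{-\infty}^{\infty} d\nu\,\frac{\mathcal H}{\mathcal H^2+\nu^2}.
$$

The matrix trace picks out $\lambda$ times the left side of (29), with $u=\lambda^2+\nu^2$. The integral over $\nu$ gives the known result

$$
Q(\lambda)=-\frac1{2\pi}\int_{m_-}^{m_+}d\mu\,\frac\lambda{\lambda^2+\mu^2}. \tag{30}
$$

This includes the bulk continuum as well as the bound state, and it does not depend on the shape of the wall.

For a real polynomial $w$, define $\langle w\rangle$ as the finite part of $\sum w(p)\,Q(\lambda)\,e^{-\epsilon\lambda^2}$, summed over all modes of $D_Y$. Thus $w=1$ gives the total charge, and $w=p$ gives the total momentum. The discarded divergences are polynomials in $m_\pm$, as in Section 4.1.

Since $Q$ is odd, paired eigenvalues cancel and only the index survives. Applying (27) with $W=wI$, we obtain the following.

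**Index theorem.** *For any wall profile, any $L$ and any strength of the background fields,*

$$
\boxed{\langle w\rangle=-\frac L{4\pi}\int_{m_-}^{m_+}d\mu\;\mathrm{Re}\Big[w(i\mu)\,I(i\mu)\cot\Big(\pi\varphi-\frac{i\mu L}2\Big)\Big]} \tag{31}
$$

Take $m_\pm=\pm m$ and $w=p$. The real part of $I(i\mu)$ is $\int_B\mathcal P_\mu$, where $\mathcal P_\mu$ denotes (1) with mass $\mu$ and curvature $R_B$. The momentum of the wall is therefore

$$
P=\frac L{2\pi}\int_0^m\mu\,d\mu\int_B\mathcal P_\mu+P_0 , \tag{32}
$$

up to terms exponentially small in $mL$. The constant $P_0$ is independent of $m$.

For the 2+1-dimensional Chern insulator, $B$ is a point. With antiperiodic boundary conditions, $\varphi=\frac12$, the exact result is

$$
P=\frac L{2\pi}\int_0^md\mu\;\mu\tanh\frac{\mu L}2=\frac{\zeta_H}2L-\frac\pi{12L}+O(me^{-mL}).
$$

The second term is the Casimir momentum of a chiral fermion with $c=1$. A term proportional to $L$ together with this Casimir term is the structure familiar from momentum polarization [19].

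### 6.3 Threading a dislocation

Threading a dislocation through the circle changes $L$ at fixed $\vartheta$. The generator of translations around the circle, normalized independently of $L$, is $LP$. By (25) and (31), it depends on $m$ and $L$ only through the product $mL$. Differentiating the exact formula, we find, up to exponentially small terms,

$$
\partial_L(LP)=m\,\partial_mP=\frac{m^2L}{2\pi}\int_B\mathcal P_m. \tag{33}
$$

Let us compare this with the inflow (24), evaluated with the curvature of $\omega$. On the space-time of the wall,

$$
\xi_y=L,\qquad T^y=dL\wedge\vartheta+f,\qquad N=T^y\wedge T^y .
$$

We orient $\vartheta$ before the time direction, so that positive chirality means right-moving. Then

$$
\mathcal A_T=-im\int L\,\sin\frac{mT^y}{2\pi}\;\hat A(R_B)\,\mathrm{ch}(F)=i\int dL\;\frac{m^2L}{2\pi}\int_B\mathcal P_m .
$$

This is $i$ times the change in $LP$, as it should be for the generator $\xi^a\nabla_a=iLp$. The two calculations agree in every dimension and to all orders in $f$.

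The mechanism is now explicit. As $L$ changes, no level crosses zero, and the integer $I(p)$ attached to each level stays fixed. What changes is the fractional charge $Q(p)$ that the vacuum assigns to the level. The torsional anomaly is the resulting change in the first moment of $I(p)Q(p)$.

## 7 Conclusions and Remarks

Torsion modifies the anomaly polynomial of a massive Dirac fermion in two ways. It replaces the Levi-Civita curvature by $R^-$, and it supplies the factor $\cos(m\sqrt N/2\pi)$. The Hall viscosity of the Chern insulator is the first of an infinite family of response coefficients, each fixed by the mass gap. The same polynomial controls the bulk action, the edge anomalies and the momentum of a domain wall.

When $N\neq0$, the lower powers of the mass contain the further terms $\mathcal E_k$. Equation (13) expresses them through heat coefficients, and we have determined the lowest order at which they can appear, but we have not found a closed form for them. The same applies to the terms omitted from (23). Our results concern free fermions, and walls with a product geometry. Extrinsic curvature and interactions remain to be included.

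## Appendix: Asymptotic expansions

We prove (A) and (B) by Getzler's filtration method [13, 20], with weights assigned to the parameters $z$ and $s$.

Choose normal coordinates centred at the point of interest. Trivialize the bundle by radial parallel transport with $\nabla^++s\xi$, so that the gamma matrices are constant. The heat coefficients are $a_j=u_j(0)$, where [20, Section 2.5]

$$
u_0=1,\qquad(j+x^i\partial_i)\,u_j=\tilde{\mathcal L}\,u_{j-1},\qquad\tilde{\mathcal L}=(\det g)^{1/4}\,\mathcal L\,(\det g)^{-1/4}. \tag{A.1}
$$

We solve this recursion in Taylor series in $x$. For $j\geq1$, the operator $j+x^i\partial_i$ is diagonal and invertible on monomials.

The parameter $z$ enters $\tilde{\mathcal L}$ only through $-\frac z4c(N)$. Each step of (A.1) therefore adds at most one power of $z$, and each such power comes with a factor of $N$. If every step adds one, evaluation at $x=0$ gives

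$$
a_j^{j,0}=-\frac1{4j}\,c(N)\,a_{j-1}^{j-1,0}.
$$

This proves (A).

Now assign the following weights.

| $\gamma^a$ | $\partial_i$ | $x^i$ | $s$ | $z$ |
|---|---|---|---|---|
| $1$ | $1$ | $-1$ | $2$ | $-2$ |

The weight of a product is at most the sum of the weights. In the part of highest weight, Clifford multiplication becomes exterior multiplication.

In the radial gauge,

$$
\nabla^+_i+s\xi_i=\partial_i-\frac12\Big(\frac14R^+_{ab;ij}\gamma^{ab}+s\,(d\xi)_{ij}+F_{ij}\Big)x^j+O(x^2).
$$

The coefficients of the $O(x^2)$ terms have weight at most two, so those terms have weight at most zero. The term $F_{ij}x^j$ has weight $-1$.

The deviations of $g^{ij}$ and $\det g$ from their flat values are $O(x^2)$, and the Christoffel symbols are $O(x)$. They contribute to $\tilde{\mathcal L}$ only at weight at most zero. Among the potential terms in (4), only the values of $c(F)$ and $z\,c(N)$ at the origin have weight two.

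Hence $\tilde{\mathcal L}$ has weight at most two, and its part of weight two is

$$
\mathcal L_0=\sum_i\Big(\partial_i-\frac14(\mathsf R+2s\,d\xi)_{ij}\,x^j\Big)^2+F-\frac z4N ,
$$

with all tensors evaluated at the origin.

The operator $j+x^i\partial_i$ preserves weight. By induction, $u_j$ has weight at most $2j$, and its part of weight $2j$ obeys (A.1) with $\tilde{\mathcal L}$ replaced by $\mathcal L_0$. At $x=0$, a term of Clifford degree $p$ proportional to $z^rs^l$ has weight $p-2r+2l$. This gives the bound $p\le2(j+r-l)$.

Finally, $\mathsf R+2s\,d\xi$ is an antisymmetric matrix whose entries commute with one another and with $F-zN/4$. Mehler's formula [20, Section 4.2] therefore applies to $\mathcal L_0$. It gives the heat kernel at the origin as

$$
(4\pi t)^{-d/2}\;\hat a\big(t\mathsf R+2ts\,d\xi\big)\,\exp\Big(tF-\frac{tz}4N\Big).
$$

This is (7), and completes the proof of (B).
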